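\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=6.2in,textheight=9in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{prob}{Problem}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\allowdisplaybreaks

\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\num}{\operatorname{num}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{\large\textbf{Sharp conditions for determining the fractional order
and the source history from sparse boundary data}}
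\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We recover the order and the source of a time-fractional diffusion
equation from the flux at a few boundary points (two on a disc) and at a
sequence of times increasing to $T$. For every order in $(0,1)$, these data
determine the order and the whole history on $(0,T)$ of a nonzero source that is
piecewise constant in time. For piecewise polynomial sources of degree at most
$d$, the orders that must be excluded are exactly the reduced fractions $p/q$
with $p\le d$. An irrational order is determined together with a source whose
past is arbitrary. With data for large times such a source need not be switched
off, and we find the exact decay condition under which uniqueness holds.
\end{abstract}

\section{Introduction}

\subsection{Mathematical statement}
The subject of this article is the recovery of the order $\alpha$ and the source
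$F$ in the model
\begin{equation}\label{eq-ibvp}
\left\{
\begin{alignedat}{2}
\partial_t^\alpha u-\Delta u&=F(x,t),&\quad&(x,t)\in\Omega\times(0,\infty),\\
u(x,0)&=0\quad(\text{and }\partial_tu(x,0)=0\text{ if }\alpha>1),&\quad&x\in\Omega,\\
u(x,t)&=0,&\quad&(x,t)\in\partial\Omega\times(0,\infty).
\end{alignedat}
\right.
\end{equation}
The domain $\Omega\subset\R^N$, $N\ge2$, is bounded and smooth, and $0<\alpha<2$.
The Djrbashyan--Caputo derivative is
$\partial_t^\alpha=I^{n-\alpha}\frac{d^n}{dt^n}$ with $n=\lceil\alpha\rceil$,
where $I^0$ is the identity and
\[
I^\beta\psi(t)=\frac1{\Gamma(\beta)}\int_0^t(t-\tau)^{\beta-1}\psi(\tau)\,d\tau,
\quad\beta>0.
\]

Li and Zhang \cite{LZ} studied the unit disc and the step sources
\begin{equation}\label{step}
F(x,t)=\sum\nolimits_{k=1}^Kf_k(x)\chi_{[c_{k-1},c_k)}(t),
\qquad 0\le c_0<c_1<\cdots,\quad K\le\infty.
\end{equation}
They showed that the flux $\partial_\nu u$ at two suitable boundary points, known
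for all $t>0$, determines $\alpha$, $\{f_k\}$ and $\{c_k\}$. Their theorem
requires $1/2<\alpha<1$, a positive lower bound for the gaps $c_k-c_{k-1}$, and
$F\in L^1(0,\infty;\D((-\Delta)^\gamma))$ for some $\gamma>0$. We ask a more
general question with less data.

\begin{prob}\label{prob}
Let $Z_{ob}\subset\partial\Omega$ and $0<t_1<t_2<\cdots\to T<\infty$. For which
orders and which classes of sources do the values
\[
\partial_\nu u(z,t_n),\qquad z\in Z_{ob},\ n\ge1,
\]
determine both $\alpha$ and $F|_{\Omega\times(0,T)}$?
\end{prob}

Here the observations may all be made after the last switching time. So the
switching times cannot be read off from singularities of the data, nor the order
from the short-time behavior.

\subsection{Background and literature}
Equation \eqref{eq-ibvp} with $\alpha<1$ describes random walks with heavy-tailed
waiting times, and $\alpha$ measures the trapping effect of the medium \cite{MK}.
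Inverse source problems with two flux sensors on a disc were studied for the heat
equation by Hettlich and Rundell \cite{HR}, and later in \cite{RZ,DCK}. Parabolic
equations with sources \eqref{step} are treated in \cite{LZZ,BDZ}. For the
recovery of the order from short-time data we refer to \cite{AY1} and its
references. Some restriction on $F$ is unavoidable, because a solution with
compact support in $\Omega$ has no flux; see \cite{KSXY}.

The memory of the fractional derivative makes it possible to work with late
observations \cite{KJ}. Janno and Kian \cite{JK} and Yamamoto \cite{Y} recovered
one factor of a source $\sigma(t)f(x)$ from data taken after the source has been
switched off. Both factors are determined if $\alpha$ is known and irrational
\cite{JK}, or lies outside a countable set depending on $\sigma$ \cite{LSY}.

Three recent papers are closest to ours. Cheng, Jin, Kian and Li \cite{CJKL} use
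the data of Problem \ref{prob}, with two points on the disc, for a known order and
a source $\sigma(t)f(x)$ vanishing near $T$. They recover $f$ if $\sigma$ is
known, and $\sigma f$ if $\alpha$ is irrational. Janno \cite{J} recovers a general
source $F(x,t)$, switched off before the measurement, together with the initial
state. He uses the flux on an open part of the boundary, and the order is known
and irrational. Ashurov and Yamamoto \cite{AY2} recover an irrational order and an
exponentially integrable factor $\sigma$ from data on $(0,\infty)$, when $f$ is
known. These results do not cover \eqref{step} for rational orders, nor an unknown
order together with a general source.

\subsection{Main result and outline}
Let $A=-\Delta$ with the Dirichlet condition, and let
$\{(\lambda_n,\varphi_n)\}$ be its orthonormal eigensystem. For $\sigma\in\R$,
$\D^\sigma$ denotes the Hilbert space of series $\sum a_n\varphi_n$ with
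$\sum\lambda_n^{2\sigma}|a_n|^2<\infty$. Fix $\gamma>(N-2)/4$, so that
$\D^{\gamma+1}\subset H^{2\gamma+2}(\Omega)\subset C^1(\overline\Omega)$, and put
\[
X=\D^{\gamma-1},\qquad
Y=\{f\in X: A^{-1}f\text{ is $C^1$ up to $\partial\Omega$ near each }z\in Z_{ob}\}.
\]
The following condition is in force throughout.

\begin{assumption}\label{ass}
For every eigenfunction $\varphi\ne0$ of $A$ there is $z\in Z_{ob}$ with
$\partial_\nu\varphi(z)\neq0$.
\end{assumption}

\begin{defi}\label{classes}\hfill
\begin{itemize}
\item[(a)] $\F(T)$ consists of the $F\in L^1(0,T;X)$ which, on some interval
$(a,T)$, equal a polynomial in $t$ (possibly zero) with coefficients in $Y$.
\item[(b)] For an integer $d\ge0$, $\F_d(T)$ consists of the $F\in\F(T)$ which are
polynomials in $t$ of degree at most $d$, with coefficients in $X$, on each
interval of some finite partition of $(0,T)$.
\item[(c)] A \emph{weight} is a continuous nondecreasing function
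$\omega:[0,\infty)\to[0,\infty)$ such that $\omega(e^y)$ is convex in $y\in\R$. We
write $F\in L^1_\omega$ if $e^{\omega}F\in L^1(0,\infty;\D^\gamma)$.
\end{itemize}
\end{defi}

\begin{remark}
Assumption \ref{ass} is necessary, since otherwise some source $F=\varphi$ gives
zero data. Examples are listed in Lemma \ref{lem-sensors}. The time $a$, the
partition and the polynomials are all unknown. We always have $\D^\gamma\subset Y$.
If $N=2$ and $\gamma<1/2$, then $X$ contains all finite measures on $\Omega$, and
by elliptic regularity $Y$ contains $L^r(\Omega)$, $r>2$, and the compactly
supported measures.
\end{remark}

Set $\num(\alpha)=p$ if $\alpha=p/q$ in lowest terms, and $\num(\alpha)=\infty$ if
$\alpha$ is irrational. Let $u$ and $\tilde u$ solve \eqref{eq-ibvp} for
$(\alpha,F)$ and $(\tilde\alpha,\tilde F)$, where $\alpha,\tilde\alpha\in(0,2)$.
For sources in $\F(T)$ the flux exists classically near $t=T$ (Lemma
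\ref{lem-reg}), and equality of the data in Problem \ref{prob} means
\begin{equation}\label{data}
\partial_\nu u(z,t_n)=\partial_\nu\tilde u(z,t_n)
\quad\text{for }z\in Z_{ob}\text{ and all large }n.
\end{equation}

\begin{theorem}\label{thm-main}
Let $F,\tilde F\in\F_d(T)$, $F\ne0$, and $\num(\alpha),\num(\tilde\alpha)>d$. Then
$\alpha=\tilde\alpha$ and $F=\tilde F$ on $(0,T)$ in each of the following cases:
\begin{itemize}
\item[(a)] $\alpha,\tilde\alpha\in(0,1)$, and \eqref{data} holds;
\item[(b)] $\alpha=\tilde\alpha\notin\{2-2/n:n=2,3,\dots\}$, and \eqref{data} holds;
\item[(c)] all the polynomial pieces have coefficients in $Y$, and the fluxes agree
on $Z_{ob}$ at all $t\in(0,T)$ other than the partition points.
\end{itemize}
\end{theorem}

For $d=0$ the condition on the numerators is void. In the setting of \cite{LZ} we
obtain the following.

\begin{coro}\label{cor-disc}
Let $\Omega$ be the unit disc and $Z_{ob}=\{e^{i\theta_1},e^{i\theta_2}\}$ with
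$\theta_1-\theta_2\notin\pi\mathbb Q$. Let $F,\tilde F$ have the form \eqref{step},
with profiles in $Y$ and meshes without finite accumulation points. Suppose that
$\alpha,\tilde\alpha\in(0,1)$, $f_1\ne0$ and $T>c_0$. Then \eqref{data} implies
$\alpha=\tilde\alpha$ and $F=\tilde F$ on $(0,T)$.
\end{coro}

If $f_k\neq0$ and $f_k\ne f_{k+1}$, as in \cite{LZ}, then the $c_k$ are exactly the
jump points of $F$ (extended by zero to $t<0$). Letting $T\to\infty$ therefore
gives \cite[Theorem 1.1]{LZ} without the restriction $\alpha>1/2$, the gap
condition or the integrability in time.

When one of the orders is irrational, no piecewise structure is needed.

\begin{theorem}\label{thm-irr}
Let $\alpha\in(0,2)$ be irrational, let $\tilde\alpha\in(0,2)$ be arbitrary, and
let $F\neq0$.
\begin{itemize}
\item[(a)] If $F,\tilde F\in\F(T)$ and \eqref{data} holds, then
$\alpha=\tilde\alpha$ and $F=\tilde F$ on $(0,T)$.
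\item[(b)] Let $F,\tilde F\in L^1_\omega$, where the weight satisfies
\begin{equation}\label{carleman}
\int_1^\infty\omega(t)\,t^{-3/2}\,dt=\infty .
\end{equation}
If the fluxes agree on $Z_{ob}$ for a.e.\ $t>T$, then $\alpha=\tilde\alpha$ and
$F=\tilde F$ on $(0,\infty)$.
\end{itemize}
\end{theorem}

Neither the arithmetic condition nor the decay condition can be weakened, even if
the order is known and the flux is measured everywhere and at all times.

\begin{theorem}\label{thm-sharp}
Let $\alpha\in(0,2)$. There is a source $F\ne0$ with $\partial_\nu u=0$ on
$\partial\Omega\times(0,\infty)$ in each of the following classes:
\begin{itemize}
\item[(a)] the sources in $\F_p(T)$ that vanish for $t\ge T$, if
$\num(\alpha)=p<\infty$;
\item[(b)] $L^1_\omega$, if the weight $\omega$ does not satisfy \eqref{carleman}.
\end{itemize}
\end{theorem}

For example, at $\alpha=1/2$ step sources are determined but piecewise linear ones
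are not. At $\alpha=2/3$ piecewise linear sources are determined but piecewise
quadratic ones are not. For irrational $\alpha$ and $\omega(t)=ct^\sigma$ with
$c,\sigma>0$, uniqueness in $L^1_\omega$ holds if and only if $\sigma\ge1/2$.

Theorem \ref{thm-irr}(a) extends \cite[Theorem 1.2]{CJKL} to nonseparable sources
and an unknown order. It extends the scalar result of \cite{J} to sparse data and
an unknown order (see Remark \ref{rem-initial} for the initial state). In contrast
to both, the source may still be active during the measurement.

Several of our tools come from earlier work. Analyticity in time is used for
discrete data in \cite{CJKL}. Continuation of the Laplace transform around its
branch point is the method of \cite{JK,J}. Comparison of the exponents in an
asymptotic expansion is used in \cite{Y,LSY,AY2}. Condition \eqref{carleman} is
the classical Carleman--Krein threshold of the Stieltjes moment problem. The main
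new step concerns rational orders: a counting argument gives two wide sectors
without poles, in which the switching times can be separated, and an arithmetic
lemma then identifies the order and each jump.

Section 2 contains the preliminary material. In Section 3 we represent the data,
expand their Laplace transform at the origin and prove the three theorems. Section
4 lists the questions that remain.

\section{Preliminaries}

\subsection{Fractional calculus}
We write $\hat\psi(s)=\int_0^\infty e^{-st}\psi(t)\,dt$ and
$E_{\alpha,\beta}(y)=\sum_{k\ge0}y^k/\Gamma(\alpha k+\beta)$. The Riemann surface
of the logarithm is denoted by
\[
\Lambda=\{\rho e^{i\theta}:\rho>0,\ \theta\in\R\}.
\]
All powers $s^\beta$ are holomorphic on $\Lambda$, and functions on
$\C\setminus\{0\}$ are regarded as functions on $\Lambda$ with period $2\pi$ in
$\theta$.

\begin{lem}[{\cite[Theorem 1.6 and (1.80)]{P}}]\label{lem-ml}
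Let $0<\alpha<2$. There is a sector $\Sigma=\{t\ne0:|\arg t|<\zeta_0\}$,
$0<\zeta_0<\pi/2$, such that for $\beta>0$ and $\lambda>0$,
\begin{gather*}
|E_{\alpha,\beta}(-\lambda t^\alpha)|\le\frac{C_{\alpha,\beta}}{1+\lambda|t|^\alpha},
\quad t\in\Sigma,\\
\int_0^\infty e^{-st}t^{\beta-1}E_{\alpha,\beta}(-\lambda t^\alpha)\,dt
=\frac{s^{\alpha-\beta}}{s^\alpha+\lambda},\quad s>0.
\end{gather*}
\end{lem}

The second formula is stated in \cite{P} for large $s$. It holds for all $s>0$
because both sides are analytic there.

\subsection{Dirichlet eigensystem and regularity of the solution}

\begin{lem}\label{lem-sensors}
Assumption \ref{ass} holds in the following cases:
\begin{itemize}
\item[(a)] $\Omega$ is the unit disc and $Z_{ob}=\{e^{i\theta_1},e^{i\theta_2}\}$
with $\theta_1-\theta_2\notin\pi\mathbb Q$;
\item[(b)] $Z_{ob}$ is a nonempty open subset of $\partial\Omega$;
\item[(c)] all eigenvalues are simple and $Z_{ob}=\{z\}$, with $z$ outside a meagre
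subset of $\partial\Omega$.
\end{itemize}
\end{lem}
\begin{proof}
Part (a) is the observation used in \cite{HR,LZ}. Bessel functions of different
nonnegative integer orders have no common positive zero \cite[\S15.28]{W}. So every
eigenfunction has the form
$J_m(\sqrt\lambda\,r)(c_+e^{im\theta}+c_-e^{-im\theta})$ for a single $m\ge0$, and
$J_m'(\sqrt\lambda)\ne0$. For $m=0$ its flux vanishes nowhere. For $m\geq1$, the
vanishing of the flux at both points is a linear system for $c_\pm$ with
determinant $2i\sin m(\theta_1-\theta_2)\neq0$.

Part (b) is unique continuation from Cauchy data. By (b), the zero set of each
$\partial_\nu\varphi_n$ is closed and nowhere dense in $\partial\Omega$, which gives
(c).
\end{proof}

Write $B_zv=\partial_\nu v(z)$. This functional is bounded on $\D^{\gamma+1}$. For
$f\in X$ and integers $l\ge1$ put
\[
b_l(f)=\big(B_zA^{-l-1}f\big)_{z\in Z_{ob}}\in\C^{Z_{ob}}.
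\]

\begin{lem}\label{lem-b}
If $0\neq f\in X$, then $b_l(f)\ne0$ for all sufficiently large $l$.
\end{lem}
\begin{proof}
Let $f=\sum a_n\varphi_n$. Let $\lambda$ be the smallest eigenvalue for which
$\varphi=\sum_{\lambda_n=\lambda}a_n\varphi_n$ is nonzero. By dominated convergence,
\[
\|\lambda^{l+1}A^{-l-1}f-\varphi\|_{\D^{\gamma+1}}^2
=\lambda^4\sum_{\lambda_n>\lambda}(\lambda/\lambda_n)^{2l-2}
\lambda_n^{2\gamma-2}|a_n|^2\to0,\quad l\to\infty.
\]
Hence $\lambda^{l+1}B_zA^{-l-1}f\to B_z\varphi$, and this limit is nonzero for some
$z\in Z_{ob}$.
\end{proof}

The solution of \eqref{eq-ibvp} is given by the usual formula \cite{SY}
\[
u(t)=\int_0^tS(t-\tau)F(\tau)\,d\tau,\qquad
S(t)=t^{\alpha-1}E_{\alpha,\alpha}(-t^\alpha A),
\]
which we take as the definition for $X$-valued sources. By Lemma \ref{lem-ml},
$\|S(t)\|_{X\to X}\le C|t|^{\alpha-1}$ on $\Sigma$. If $e^{-st}F\in L^1(0,\infty;X)$
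for all $s>0$, then
\begin{equation}\label{uhat}
\hat u(s)=(s^\alpha+A)^{-1}\hat F(s),\quad s>0.
\end{equation}
The solution on $(0,T)$ depends only on $F|_{(0,T)}$. We therefore
\emph{always continue $F\in\F(T)$ to $[T,\infty)$ by its final polynomial}.

\begin{lem}\label{lem-reg}
Let $F\in\F(T)$ equal the polynomial $P$ on $(a,\infty)$. There is a function $V$,
with $e^{-st}V\in L^1(0,\infty;\D^{\gamma+1})$ for all $s>0$, such that
\[
\hat V(s)=s^{\alpha-2}A^{-1}(s^\alpha+A)^{-1}\hat F(s).
\]
It is real analytic on $(a,\infty)$ with values in $\D^{\gamma+1}$, and
\begin{equation}\label{decomp}
u(t)=A^{-1}P(t)-V''(t),\quad t>a.
\end{equation}
In particular, $\partial_\nu u(z,t)$ exists for $z\in Z_{ob}$ and $t>a$, and it is
real analytic in $t$.
\end{lem}
\begin{proof}
Put $W(t)=tA^{-1}E_{\alpha,2}(-t^\alpha A)$. Lemma \ref{lem-ml} gives
\[
\|W(t)\|_{X\to\D^{\gamma+1}}
=\sup_n\lambda_n|t|\,|E_{\alpha,2}(-\lambda_nt^\alpha)|
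\le C|t|^{1-\alpha},\quad t\in\Sigma.
\]
Since $W$ is locally bounded and diagonal with holomorphic entries, it is
holomorphic on $\Sigma$. Let $V$ be the time convolution $W*F$. As $1-\alpha>-1$,
the integrability of $V$ and the formula for $\hat V$ follow from Young's
inequality and Lemma \ref{lem-ml}. For $t>a$,
\[
V(t)=\int_0^aW(t-\tau)F(\tau)\,d\tau
+(t-a)\int_0^1W\big(\vartheta(t-a)\big)P\big(t-\vartheta(t-a)\big)\,d\vartheta .
\]
Both integrals converge locally uniformly for $t\in a+\Sigma$, so $V$ is
holomorphic there. The same splitting with $S$ in place of $W$ shows that $u$ is
continuous from $(a,\infty)$ to $X$. Finally, \eqref{uhat} gives
$s^2\hat V=A^{-1}\hat F-\hat u$, that is, $V=I^2(A^{-1}F-u)$. Differentiating twice
on $(a,\infty)$ yields \eqref{decomp}.
\end{proof}

\begin{lem}\label{lem-reg2}
Let $F\in L^1(0,\infty;\D^\gamma)$. For all $s>0$ we have
$e^{-st}u\in L^1(0,\infty;C^1(\overline\Omega))$, and the Laplace transform of
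$\partial_\nu u(z,\cdot)$ is $B_z(s^\alpha+A)^{-1}\hat F(s)$.
\end{lem}
\begin{proof}
Choose $\epsilon\in(0,1)$ with $\gamma-\epsilon>(N-2)/4$, so that
$\D^{\gamma+1-\epsilon}\subset C^1(\overline\Omega)$. By Lemma \ref{lem-ml},
$\|S(t)\|_{\D^\gamma\to\D^{\gamma+1-\epsilon}}\le Ct^{\alpha\epsilon-1}$. Now use
Young's inequality and \eqref{uhat}.
\end{proof}

\subsection{Two facts from complex analysis}

\begin{lem}\label{lem-exp}
Let $I$ be a compact interval of length greater than $\pi$, and let
$\Lambda_I=\{s\in\Lambda:\arg s\in I\}$. Let $g_0,\dots,g_M$ be holomorphic near
$\Lambda_I$. Suppose that on $\Lambda_I$ they tend to $0$ as $|s|\to0$ and grow at
most polynomially as $|s|\to\infty$. If $c_0,\dots,c_M$ are distinct real numbers
and $\sum_ke^{-c_ks}g_k(s)=0$ on $\Lambda_I$, then every $g_k$ vanishes on
$\Lambda_I$.
\end{lem}
\begin{proof}
Suppose not, and discard the $g_k$ that vanish identically. Choose $\theta_*$ in
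the interior of $I$ with $\cos\theta_*\neq0$. Let $k$ minimize $c_k\cos\theta_*$
among the remaining indices. Solving the identity for $g_k$ shows that
$|g_k(s)|\le Ce^{-\eta|s|}$ on the ray $\arg s=\theta_*$, for some $\eta>0$.

Let $\theta_0$ be the midpoint of $I$ and $\rho=\pi/|I|<1$. The map
$w=(se^{-i\theta_0})^\rho$ takes $\Lambda_I$ onto $\{\re w\ge0\}\setminus\{0\}$.
For large $n$, the function $f(w)=g_k(s)(1+w)^{-n}$ is continuous and bounded, say
by $C_0$, on the closed half-plane, and holomorphic inside. On one interior ray it
is $O(\exp(-\eta|w|^{1/\rho}))$.

For any $b>0$, the function $e^{bw}f(w)$ is of exponential type, and it is bounded
on this ray and on the imaginary axis. The ray divides the half-plane into two
angles of opening less than $\pi$. By the Phragm\'en--Lindel\"of principle,
$e^{bw}f(w)$ is bounded in both. It is then bounded in the half-plane by its
supremum on the imaginary axis, so $|f(w)|\le C_0e^{-b\re w}$. Letting
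$b\to\infty$ gives $g_k=0$, a contradiction.
\end{proof}

The next lemma is classical in substance (see \cite{Ko}). We include a proof of the
form that we need.

\begin{lem}\label{lem-moment}
Let the weight $\omega$ satisfy \eqref{carleman}. Then $t^je^{-\omega(t)}$ is
bounded for every $j\ge0$. If $e^\omega f\in L^1(0,\infty)$ and
$\int_0^\infty t^jf(t)\,dt=0$ for $j=0,1,2,\dots$, then $f=0$.
\end{lem}
\begin{proof}
By convexity, $\omega(e^y)/y$ has a limit as $y\to\infty$, and \eqref{carleman}
forces this limit to be infinite. This proves the first claim.

For $r\ge1$, let $\mu\ge0$ be the right derivative of $\omega(e^y)$ at $y=\log r$,
and let $n=\lfloor\mu\rfloor$. Convexity gives
$t^\mu e^{-\omega(t)}\le r^\mu e^{-\omega(r)}$ for all $t>0$. Using this for
$t\geq1$, and its case $t=1$ together with $t^ne^{-\omega(t)}\le1$ for $t<1$, we get
\begin{equation}\label{sup}
\sup_{t>0}t^ne^{-\omega(t)}\le e^{\omega(1)}r^{n+1}e^{-\omega(r)}.
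\end{equation}
Since $(t^n-\zeta^n)/(t-\zeta)$ is a polynomial in $t$,
\[
\Psi(\zeta):=\int_0^\infty\frac{f(t)}{t-\zeta}\,dt
=\zeta^{-n}\int_0^\infty\frac{t^nf(t)}{t-\zeta}\,dt,
\quad\zeta\in\C\setminus[0,\infty).
\]
If $\zeta=(\xi+i)^2$ with $\im\xi\ge0$, then
$|t-\zeta|=|\sqrt t-\xi-i|\,|\sqrt t+\xi+i|\ge1$. Thus $g(\xi)=\Psi((\xi+i)^2)$ is
bounded and holomorphic on the closed upper half-plane. For real $\xi$,
\eqref{sup} with $r=1+\xi^2$ gives $|g(\xi)|\le C(1+\xi^2)e^{-\omega(\xi^2)}$. By
\eqref{carleman},
\[
\int_\R\frac{\log|g(\xi)|}{1+\xi^2}\,d\xi=-\infty.
\]
This integral is finite for every nonzero bounded holomorphic function on the
half-plane \cite[Chapter III]{Ko}. Hence $g=0$ and $\Psi=0$. The Stieltjes
inversion formula gives $f=0$.
\end{proof}

\section{Uniqueness theorems}

A tilde marks the objects built from $(\tilde\alpha,\tilde F)$. For $z\in Z_{ob}$
and an $X$-valued function $Q$ we set
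\[
G_z^\alpha[Q](s)=s^\alpha B_zA^{-1}(s^\alpha+A)^{-1}Q(s),
\qquad
H_z=G_z^\alpha[\hat F]-G_z^{\tilde\alpha}[\hat{\tilde F}].
\]

\subsection{Measurement representation}
We first show that equal data leave only integer powers of $s$ in $H_z$.

\begin{lem}\label{lem-data}
Let $F,\tilde F\in\F(T)$ be polynomials on $(a,T)$, and let \eqref{data} hold.
Then $H_z$ extends from $s>0$ to a meromorphic function on $\C$ whose only possible
pole is $0$. If moreover $F=\tilde F=0$ on $(0,a)$, then $e^{as}H_z(s)$ is a
polynomial in $s$ and $1/s$.
\end{lem}
\begin{proof}
By Lemma \ref{lem-reg}, $\partial_\nu(u-\tilde u)(z,\cdot)$ is analytic on
$(a,\infty)$. Its zeros accumulate at the interior point $T$, so it vanishes there.
Put $y=B_z(V-\tilde V)$. By \eqref{decomp}, $y''=B_zA^{-1}(P-\tilde P)$ on
$(a,\infty)$, so $y$ is a polynomial on this half-line. Now
\[
H_z(s)=s^2\hat y(s)
=s^2\int_0^ae^{-st}y(t)\,dt+s^2e^{-as}\int_0^\infty e^{-st}y(a+t)\,dt.
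\]
The first integral is entire, and it vanishes if $F=\tilde F=0$ on $(0,a)$. The
second is a polynomial in $1/s$.
\end{proof}

The symbol $\sim$ will denote an asymptotic expansion to all orders as $s\to0^+$.

\begin{lem}\label{lem-data2}
Under the hypotheses of Theorem \ref{thm-irr}(b),
\begin{equation}\label{moments}
\hat F(s)\sim\sum_{j\ge0}v_js^j\ \text{ in }\D^\gamma,\qquad
v_j=\frac{(-1)^j}{j!}\int_0^\infty t^jF(t)\,dt,
\end{equation}
and likewise for $\tilde F$. Moreover, $H_z$ has an asymptotic expansion in integer
powers of $s$.
\end{lem}
\begin{proof}
All moments of $\|F(t)\|_{\D^\gamma}$ are finite by Lemma \ref{lem-moment}, so
\eqref{moments} follows from Taylor's formula for $e^{-st}$. Since
$s^\alpha A^{-1}(s^\alpha+A)^{-1}=A^{-1}-(s^\alpha+A)^{-1}$, Lemma \ref{lem-reg2}
gives
\[
H_z(s)=B_zA^{-1}\big(\hat F(s)-\hat{\tilde F}(s)\big)
-\int_0^Te^{-st}\,\partial_\nu(u-\tilde u)(z,t)\,dt.
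\]
The functional $B_zA^{-1}$ is bounded on $\D^\gamma$, and the integral is entire.
\end{proof}

\subsection{Laplace transform argument}

\begin{lem}\label{lem-expand}
If $Q(s)\sim\sum_{j\ge0}v_js^j$ in $X$, then
\begin{equation}\label{kappa}
G_z^\alpha[Q](s)\sim\sum_\beta\kappa_\beta(z)s^\beta,\qquad
\kappa_\beta=\sum_{\substack{j\ge0,\ l\ge1\\ j+l\alpha=\beta}}(-1)^{l-1}b_l(v_j).
\end{equation}
If $Q$ is a polynomial, the following also hold.
\begin{itemize}
\item[(a)] $G_z^\alpha[Q]$ is meromorphic on $\Lambda$, and the arguments of its
poles are odd multiples of $\pi/\alpha$. The series in \eqref{kappa} converges
absolutely to it for $s\in\Lambda$ with $|s|^\alpha<\lambda_1$.
\item[(b)] If a compact interval $I$ contains no odd multiple of $\pi/\alpha$, then
$|G_z^\alpha[Q](s)|\le C|s|^\alpha\|Q(s)\|_X$ on $\Lambda_I$.
\end{itemize}
\end{lem}
\begin{proof}
We put $w=s^\alpha$ in the identity
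\[
wA^{-1}(w+A)^{-1}=\sum_{l=1}^n(-1)^{l-1}w^lA^{-l-1}
+(-1)^nw^{n+1}A^{-n-1}(w+A)^{-1}.
\]
As an operator from $X$ to $\D^{\gamma+1}$, the last term is $O(w^{n+1})$ as
$w\to0^+$. This gives \eqref{kappa}. For $|w|<\lambda_1$ the corresponding infinite
series converges absolutely in the same norm. The left-hand side is meromorphic in
$w\in\C$ with poles at the points $-\lambda_n$, so (a) follows. In (b), the argument
of $s^\alpha$ stays at a positive distance from the odd multiples of $\pi$. Hence
$|s^\alpha+\lambda_n|\ge c\lambda_n$ with $c>0$ independent of $n$ and $s$, and
$A^{-1}(s^\alpha+A)^{-1}$ is uniformly bounded from $X$ to $\D^{\gamma+1}$.
\end{proof}

Only finitely many exponents $j+l\alpha$ lie below any given bound, so the
coefficients of such expansions are unique. We set $\kappa_\beta=0$ when the sum in
\eqref{kappa} is empty. The coefficients built from $\tilde\alpha$ and
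$\{\tilde v_j\}$ are denoted by $\tilde\kappa_\beta$.

\subsection{Auxiliary results}

\begin{lem}\label{lem-irr}
Let $\alpha$ be irrational and let some $v_j$ be nonzero. If
$\kappa_\beta=\tilde\kappa_\beta$ for all $\beta\notin\Z$, then
$\alpha=\tilde\alpha$ and $v_j=\tilde v_j$ for all $j$.
\end{lem}
\begin{proof}
The numbers $j+l\alpha$, $l\ge1$, are distinct and irrational. Fix $j$ with
$v_j\neq0$. By Lemma \ref{lem-b},
$\tilde\kappa_{j+l\alpha}=\kappa_{j+l\alpha}=\pm b_l(v_j)\ne0$ for all large $l$.
So for these $l$ there are integers $j_l\ge0$ and $k_l\ge1$ with
\[
j+l\alpha=j_l+k_l\tilde\alpha,\qquad\tilde v_{j_l}\neq0.
\]
In particular $\tilde\alpha$ is irrational. Subtracting two consecutive relations
gives $\alpha=n_0+n_1\tilde\alpha$ with $n_0,n_1\in\Z$. By irrationality,
$j_l=j+ln_0$ and $k_l=ln_1$ for all large $l$. Thus $n_0\ge0$ and $n_1\ge1$, which
gives $\alpha\ge\tilde\alpha$.

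We have also shown that the hypotheses hold with the roles exchanged, so
$\alpha=\tilde\alpha$. Then $b_l(v_j-\tilde v_j)=0$ for all $j$ and $l$, and Lemma
\ref{lem-b} gives $v_j=\tilde v_j$.
\end{proof}

In the next two lemmas, $\alpha=p/q$ and $\tilde\alpha=\tilde p/\tilde q$ are in
lowest terms.

\begin{lem}\label{lem-rat}
Let $p,\tilde p>d$, $Q=\sum_{j=0}^dv_js^j\ne0$ and
$\tilde Q=\sum_{j=0}^d\tilde v_js^j$. Assume one of the following:
\begin{itemize}
\item[(i)] for some integer $m\geq1$ with $m\alpha\notin\Z$, we have
$\kappa_\beta=\tilde\kappa_\beta$ whenever $m\beta\notin\Z$;
\item[(ii)] $\kappa_\beta=\tilde\kappa_\beta$ for all large $\beta$.
\end{itemize}
Then $\alpha=\tilde\alpha$ and $Q=\tilde Q$.
\end{lem}
\begin{proof}
If $j+l\alpha=j'+l'\alpha$, then $p$ divides $j-j'$. Since $p>d$, the numbers
$j+l\alpha$ with $0\le j\le d$ and $l\in\Z$ are distinct. Put
\[
J=\{j:v_j\ne0\},\qquad U=J+\alpha\Z\subset q^{-1}\Z,
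\]
and define $\tilde J,\tilde U$ likewise. By Lemma \ref{lem-b}, for large $\beta$ we
have $\kappa_\beta\neq0$ if and only if $\beta\in U$, and similarly for
$\tilde\kappa_\beta$. The sets $U$, $\tilde U$ and $m^{-1}\Z$ are invariant under
translation by $p\tilde p$. Hence the symmetric difference $U\triangle\tilde U$ is
contained in $m^{-1}\Z$ in case (i), and it is empty in case (ii).

Take $j\in J$. In both cases $j+\alpha\in\tilde U$. So $\tilde J\ne\emptyset$, and
$q$ divides $\tilde q$. In case (i), $q$ does not divide $m$, so neither does
$\tilde q$, and $m\tilde\alpha\notin\Z$. We may therefore exchange the roles, and we
obtain $q=\tilde q$.

Now $p\tilde p/q=\tilde p\alpha=p\tilde\alpha$ is a period of $U$ and of
$\tilde U$, hence of $U\triangle\tilde U$. In case (i) this period is not in
$m^{-1}\Z$, because $q$ is coprime to $p\tilde p$ and does not divide $m$. It follows
that $U=\tilde U$ in both cases. Intersecting with $\Z$ gives
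\[
J+p\Z=\tilde J+\tilde p\Z.
\]
Comparing the elements in $[0,d]$ yields $J=\tilde J$. Comparing the least elements
greater than $d$ yields $\min J+p=\min J+\tilde p$. Thus $\alpha=\tilde\alpha$.

Finally, $b_l(v_j-\tilde v_j)=\pm(\kappa_{j+l\alpha}-\tilde\kappa_{j+l\alpha})=0$ for
all large $l\equiv1\pmod q$. Lemma \ref{lem-b} gives $Q=\tilde Q$.
\end{proof}

\begin{lem}\label{lem-sector}
Let $L$ be the least common multiple of $q$ and $\tilde q$, and let $\Theta$ be the
set of all odd multiples of $\pi/\alpha$ and of $\pi/\tilde\alpha$. Suppose that the
orders are as in Theorem \ref{thm-main}(a) or (b). Then there are an integer $m$
with $0<m<L$ and a compact interval $I$ of length greater than $\pi$ such that
neither $I$ nor $I+2\pi m$ meets $\Theta$.
\end{lem}
\begin{proof}
A half-open interval of length $2\pi L$ contains exactly $L\alpha$ odd multiples of
$\pi/\alpha$. We claim that it contains at most $2L-3$ points of $\Theta$. If
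$\alpha\neq\tilde\alpha$, both orders are less than $1$. Then $L\alpha$ and
$L\tilde\alpha$ are distinct integers not exceeding $L-1$, and the claim follows. If
$\alpha=\tilde\alpha$, then $L=q$ and the number of points is $p\le2q-1$. The values
$p=2q-1$ and $p=2q-2$ give $\alpha=2-2/n$ with $n=2q$ and $n=q$, respectively, where
$n\ge2$. These orders are excluded in (a) and in (b), so $p\le 2q-3$.

Choose $\theta\notin\Theta+\pi\Z$. Among the $2L$ intervals
\[
I_n=[\theta+n\pi,\theta+(n+1)\pi],\quad0\le n<2L,
\]
at least three do not meet $\Theta$. Two of these have indices of the same parity,
say $n$ and $n+2m$ with $0<m<L$. Since $\Theta$ is closed, a slight enlargement of
$I_n$ has the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{thm-irr}}

\begin{proof}
(a) Let $d$ bound the degrees of the final polynomials $P$ and $\tilde P$. Since
$F-P$ has bounded support, $Q(s)=s^{d+1}\hat F(s)$ is entire, and so is
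$\tilde Q(s)=s^{d+1}\hat{\tilde F}(s)$. Let $v_j$ and $\tilde v_j$ be their Taylor
coefficients. Some $v_j$ is nonzero because $F\ne0$. By Lemma \ref{lem-data},
\[
G_z^\alpha[Q]-G_z^{\tilde\alpha}[\tilde Q]=s^{d+1}H_z
\]
is meromorphic at $0$ for every $z\in Z_{ob}$. By Lemma \ref{lem-expand},
$\kappa_\beta=\tilde\kappa_\beta$ for $\beta\notin\Z$. Lemma \ref{lem-irr} gives
$\alpha=\tilde\alpha$ and $Q=\tilde Q$. Hence $F=\tilde F$.

(b) Take $Q=\hat F$ and $\tilde Q=\hat{\tilde F}$, with the coefficients in
\eqref{moments}. Lemma \ref{lem-moment}, applied to each Fourier coefficient of $F$,
shows that some $v_j$ is nonzero. Lemmas \ref{lem-data2} and \ref{lem-expand} give
$\kappa_\beta=\tilde\kappa_\beta$ for $\beta\notin\Z$. By Lemma \ref{lem-irr},
$\alpha=\tilde\alpha$ and all moments of $F-\tilde F$ vanish. A second application
of Lemma \ref{lem-moment} gives $F=\tilde F$.
\end{proof}

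\begin{remark}\label{rem-initial}
Suppose that $u(\cdot,0)=u_0\in\D^{\gamma+1}$ is also unknown. Then $u-u_0$ solves
\eqref{eq-ibvp} with the source $F-Au_0$, and its flux differs from that of $u$ by a
constant in time. Such a constant does not affect Lemma \ref{lem-data}, since $y$ is
still a polynomial. So for irrational $\alpha$ the data determine $\alpha$ and
$F-Au_0$, provided that the latter is nonzero. For sources vanishing near $T$, as in
\cite{J}, this determines $F$ and $u_0$ separately.
\end{remark}

\subsection{Proof of Theorem \ref{thm-main}}

\begin{proof}
In Steps 1--3 both orders are assumed to be rational. Take a common partition
$0=c_0<\cdots<c_M<c_{M+1}=T$ for $F$ and $\tilde F$. The continued source can be
written as
\[
F(t)=\sum_{k=0}^M\chi_{[c_k,\infty)}(t)\sum_{j=0}^dv_{k,j}\frac{(t-c_k)^{d-j}}{(d-j)!},
\qquad v_{k,j}\in X.
\]
Thus $s^{d+1}\hat F(s)=\sum_ke^{-c_ks}Q_k(s)$ with $Q_k(s)=\sum_{j=0}^dv_{k,j}s^j$,
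and similarly for $\tilde F$. For $z\in Z_{ob}$ put
$R_k=G_z^\alpha[Q_k]-G_z^{\tilde\alpha}[\tilde Q_k]$. Then
\begin{equation}\label{main-id}
\sum_{k=0}^Me^{-c_ks}R_k(s)=s^{d+1}H_z(s),\quad s>0.
\end{equation}
Let $\kappa_{k,\beta}$ and $\tilde\kappa_{k,\beta}$ be the coefficients
\eqref{kappa} of $Q_k$ and $\tilde Q_k$.

\medskip\noindent
\emph{Step 1: separation of the switching times in cases (a) and (b).}
By Lemmas \ref{lem-data} and \ref{lem-expand}(a), both sides of \eqref{main-id} are
meromorphic on $\Lambda$, so the identity holds on $\Lambda$. Take $m$ and $I$ from
Lemma \ref{lem-sector}; they depend only on the two orders. The right-hand side of
\eqref{main-id} and the exponentials are unchanged when $s$ is replaced by
$e^{2\pi im}s$. Hence
\[
\sum_{k=0}^Me^{-c_ks}g_k(s)=0\ \text{ on }\Lambda_I,\qquad
g_k(s)=R_k(e^{2\pi im}s)-R_k(s).
\]
By Lemma \ref{lem-expand}(a) and (b), applied on $I$ and on $I+2\pi m$, the
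functions $g_k$ satisfy the hypotheses of Lemma \ref{lem-exp}. So they all vanish.
For small $s\in\Lambda_I$ this means that
\[
\sum_\beta(e^{2\pi im\beta}-1)
\big(\kappa_{k,\beta}(z)-\tilde\kappa_{k,\beta}(z)\big)s^\beta=0.
\]
Since $z\in Z_{ob}$ is arbitrary, we obtain
\begin{equation}\label{separated}
\kappa_{k,\beta}=\tilde\kappa_{k,\beta}\quad\text{whenever }m\beta\notin\Z,
\qquad k=0,\dots,M.
\end{equation}
Moreover, at least one of $m\alpha$ and $m\tilde\alpha$ is not an integer, because
$0<m<L$.

\medskip\noindent
\emph{Step 2: conclusion in cases (a) and (b).}
Suppose first that $\alpha=\tilde\alpha$. Then $m\alpha\notin\Z$. If one of
$Q_k,\tilde Q_k$ is nonzero, \eqref{separated} and Lemma \ref{lem-rat}(i) give
$Q_k=\tilde Q_k$. Hence $F=\tilde F$. This proves (b), and it proves (a) for equal
orders.

In the general case of (a), we have $\tilde F\ne0$. Indeed, if $\tilde F=0$, then
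$\tilde u=0$ whatever its order is. We could then replace $\tilde\alpha$ by $\alpha$
and conclude that $F=0$. The two pairs thus play symmetric roles, and we may assume
that $m\alpha\notin\Z$. Choose $k$ with $Q_k\neq0$. By \eqref{separated} and Lemma
\ref{lem-rat}(i), $\alpha=\tilde\alpha$, which is the case already treated.

\medskip\noindent
\emph{Step 3: case (c).}
Let $k$ be the first index with $(Q_k,\tilde Q_k)\ne(0,0)$. Restrict both sources to
$(0,c_{k+1})$ and apply Lemma \ref{lem-data} with $(c_k,c_{k+1})$ in place of
$(a,T)$. For the continuations of these restrictions, \eqref{main-id} has the single
term $e^{-c_ks}R_k$. Hence $R_k$ is a polynomial in $s$ and $1/s$. Its degree is at
most $d+2$, by the formula for $H_z$ in the proof of Lemma \ref{lem-data}. So
$\kappa_{k,\beta}=\tilde\kappa_{k,\beta}$ for $\beta>d+2$. Lemma \ref{lem-rat}(ii)
gives $\alpha=\tilde\alpha$ and $Q_k=\tilde Q_k$.

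By linearity, the pairs $(\alpha,F-\tilde F)$ and $(\alpha,0)$ now have the same
data. If $F\neq\tilde F$, the argument just given, applied to these pairs, shows
that the first nonzero polynomial $Q_k-\tilde Q_k$ is zero. This is absurd, so
$F=\tilde F$.

\medskip\noindent
\emph{Step 4: irrational orders.}
Condition \eqref{data} holds in all three cases. If $\alpha$ is irrational, Theorem
\ref{thm-irr}(a) applies. Suppose that $\alpha$ is rational and $\tilde\alpha$ is
irrational. As in Step 2, the result for equal rational orders shows that
$\tilde F\ne0$. Theorem \ref{thm-irr}(a) with the roles exchanged then gives
$\alpha=\tilde\alpha$, so this case cannot occur.
\end{proof}

Corollary \ref{cor-disc} follows from Lemma \ref{lem-sensors}(a) and Theorem
\ref{thm-main}(a) with $d=0$, since only finitely many mesh points lie in $(0,T)$.

\subsection{Proof of Theorem \ref{thm-sharp}}

\begin{proof}
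Fix a real function $0\ne\phi\in C_c^\infty(\Omega)$. In both parts we construct a
source for which $u(\cdot,t)$ is supported in $\operatorname{supp}\phi$, so that the
flux is zero.

(a) Let $\alpha=p/q$. Let $\sigma$ be the convolution of $p+1$ copies of
$\chi_{(0,\epsilon)}$, where $(p+1)\epsilon<T$. Then $\sigma\in C^{p-1}(\R)$ is
piecewise polynomial of degree $p$, it is supported in $[0,T)$, and it equals
$t^p/p!$ on $(0,\epsilon)$. Put
\[
F=\sigma^{(p)}(t)\,\phi-\sigma(t)\,\Delta^q\phi\in\F_p(T).
\]
This source is nonzero, since $F(t)\to\phi$ as $t\to0^+$. As $s^p=(s^\alpha)^q$,
\[
\hat F=\hat\sigma\,(s^p-\Delta^q)\phi
=(s^\alpha+A)\sum_{l=0}^{q-1}s^{l\alpha}\hat\sigma\,\Delta^{q-1-l}\phi.
\]
By \eqref{uhat},
$u=\sum_{l=0}^{q-1}\big(I^{p-l\alpha}\sigma^{(p)}\big)\Delta^{q-1-l}\phi$, which has
the required support.

(b) It suffices to find a function $g\ne0$ such that $e^\omega g$ and
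$e^\omega I^\alpha g$ belong to $L^1(0,\infty)$. Passing to the real or imaginary
part, we may then take $g$ real. The source $F=g\phi-(I^\alpha g)\Delta\phi$ belongs
to $L^1_\omega$, and \eqref{uhat} gives $u=(I^\alpha g)\phi\neq0$, so that $F\ne0$.

Put $\omega_1(t)=\omega(t)+4\log(1+t)$. Since \eqref{carleman} fails, the Poisson
integral
\[
h(\xi)=\frac1\pi\int_\R\frac{\im\xi}{|x-\xi|^2}\,2\omega_1(x^2)\,dx
\]
is finite and harmonic for $\im\xi>0$. The segment $[-|\xi|,|\xi|]$ subtends a right
angle at $\xi$, so its complement in $\R$ has harmonic measure $1/2$. As $\omega_1$
is nonnegative and nondecreasing, $h(\xi)\ge\omega_1(|\xi|^2)$. Let $h^*$ be a
harmonic conjugate of $h$, and set $\Phi(\xi)=\exp(-(h+ih^*)(\xi+i))$. Then $\Phi$ is
holomorphic and has no zeros for $\im\xi>-1$, and
\begin{equation}\label{outer}
|\Phi(\xi)|\le e^{-\omega_1(|\xi|^2)},\quad\im\xi\ge0.
\end{equation}

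Define $g(t)=\Phi(\sqrt t)-\Phi(-\sqrt t)$, so that $|g|\le2e^{-\omega_1}$. If $g$
were zero, $\Phi$ would be even on $\R$ and would extend to an even entire function.
By \eqref{outer} and Liouville's theorem this function would vanish, which is
impossible. So $g\neq0$.

The substitutions $\xi=\pm\sqrt\tau$ give
\[
I^\alpha g(t)=\frac2{\Gamma(\alpha)}\int_{-\sqrt t}^{\sqrt t}
(t-\xi^2)^{\alpha-1}\,\xi\,\Phi(\xi)\,d\xi.
\]
We have $\re(t-\xi^2)>0$ for $|\xi|<\sqrt t$, so the integrand is holomorphic in the
upper half-disc. At the endpoints it is $O(|\xi\mp\sqrt t|^{\alpha-1})$ with
$\alpha>0$. We may therefore move the path to the upper semicircle, and
\eqref{outer} yields
\[
|I^\alpha g(t)|\le\frac{2t^\alpha e^{-\omega_1(t)}}{\Gamma(\alpha)}
\int_0^\pi|1-e^{2i\theta}|^{\alpha-1}\,d\theta
=\frac{Ct^\alpha}{(1+t)^4}\,e^{-\omega(t)}.
\]
Since $\alpha<2$, both $e^\omega g$ and $e^\omega I^\alpha g$ are integrable.
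\end{proof}

\section{Concluding remark and future work}
For subdiffusion, Theorems \ref{thm-main} and \ref{thm-sharp} settle Problem
\ref{prob} for piecewise polynomial sources. The only obstructions are an
eigenfunction that the sensors do not see and an order whose numerator does not
exceed the degree. For irrational orders, Theorems \ref{thm-irr} and
\ref{thm-sharp} identify the weighted classes $L^1_\omega$ in which the order and a
general source are determined.

The picture is less complete for $\alpha\ge1$. The value $\alpha=1$ must be excluded
from Theorem \ref{thm-main}(b). Indeed, let $\sigma\ne0$ be a step function supported
in $[0,T/2]$ with $\int e^{\lambda_1t}\sigma(t)\,dt=0$. Then the source
$\sigma(t)\varphi_1$ gives $u=0$ for $t>T/2$. We have not decided whether the other
orders $2-2/n$ are true exceptions, or whether the data \eqref{data} distinguish two
rational orders when one of them exceeds $1$. Our arguments also give no stability
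estimate, which would be needed to quantify what finitely many noisy samples reveal.

\end{document}
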